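\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf A SHORT PROOF OF THE INTERSECTION GRAPH CONJECTURE\\
FOR TREE AND LOOP DIAGRAMS}\\
\vspace{.2in}
{\footnotesize ABSTRACT}\\
{\ }\\
\parbox{4.5in}{\footnotesize \ \ \ \ \ Mellor, building on work of Chmutov, Duzhin
and Lando on trees, proved that an intersection graph with at most one loop
determines its chord diagram modulo the 1-term and 4-term relations. We give a short
proof directly from the 4-term relation. One identity moves leaves from a chord to a
neighbouring chord, at the cost of two diagrams with fewer crossings. It lets us
collect all the leaves on one chord, and then the two diagrams to be compared can be
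taken to coincide. The argument proves the tree case rather than assuming it, works
over the integers, and does not use the 1-term relation.}
\end{center}

\section{Introduction} \label{S:intro}

The value of a Vassiliev invariant of type $n$ on a knot with $n$ double points
depends only on the order in which the knot visits those points. This order is
recorded by a chord diagram, and the resulting function on diagrams is a weight
system. We recall the two definitions in the notation we will need; the general
theory can be found in \cite{bn,cdm}.

\begin{defn}
A {\bf chord diagram} is an oriented circle with finitely many disjoint pairs of
marked points, called chords. We name the chords by letters and read their ends
around the circle. A diagram is thus a word in which each letter occurs twice, taken
up to rotation and renaming of letters.
\end{defn}

Lower case letters will stand for chords, and capitals for words, which may be
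empty. We put $[X,Y]=XY-YX$ and expand all expressions linearly.

\begin{defn}
The {\bf 4-term relations} are
\begin{equation} \label{E:4T}
P\,[x,d]\,Q\,d\,R\;+\;P\,d\,Q\,[x,d]\,R\;\equiv\;0,
\end{equation}
where $x$ and $d$ are distinct chords and the second $x$ lies in $P$, $Q$ or $R$.
A {\bf weight system} is a linear functional on chord diagrams, with values in a
commutative ring, which vanishes on these combinations and on each diagram having a
chord that crosses no other (the {\bf 1-term relation}).
\end{defn}

Relation (\ref{E:4T}) is the usual one: an end of $x$ takes the four positions next
to the ends of $d$, with alternating signs. Throughout, $\equiv$ denotes equality of
integer combinations of diagrams modulo (\ref{E:4T}) alone.

\section{Intersection Graphs} \label{S:graphs}

\begin{defn}
The {\bf sides} of the chord $c$ in the diagram $D=cPcQ$ are the words $P$ and $Q$.
A chord {\bf crosses} $c$ if it occurs once in each side. The {\bf intersection
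graph} $\Gamma(D)$ has the chords as vertices and the crossing pairs as edges.
\end{defn}

Chmutov, Duzhin and Lando~\cite{cdl1} conjectured that weight systems cannot separate
diagrams with the same intersection graph. This fails in general, because Vassiliev
invariants can distinguish mutant knots \cite{mc,cl}. It was proved for trees in
\cite{cdl2}, and by Mellor~\cite{me1} for graphs with one loop (that is, one cycle).
We will prove Mellor's theorem in the following form:

\begin{thm} \label{T:main}
Suppose that $\Gamma(D_1)=\Gamma(D_2)=\Gamma$, and that each component of $\Gamma$
has at most one loop. Then $D_1\equiv D_2$. In particular, $W(D_1)=W(D_2)$ for every
weight system $W$.
\end{thm}

The only earlier proof known to us is that of \cite{me1}. It shows that $D_1$ and
$D_2$ differ by permutations and reflections of subdiagrams called boughs, and then
realizes each kind of move by a separate induction. It takes from \cite{cdl2} the
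theorem for trees, a decomposition lemma for boughs, and a lemma on moving a chord
past a share. Over the integers the last of these needs a further argument, due to
Dogolazky (see \cite[Section 3.2]{me2}).

We use none of these results, and we never transform $D_1$ into $D_2$. Instead we
apply the same recurrence to both diagrams. The idea of shifting chords along the
loop, at the cost of two tree diagrams, is Mellor's; it drives the last of his
inductions \cite[Lemma 6]{me1}. Reducing boughs to families of parallel chords goes
back to \cite{cdl2} (see also \cite{me2}). What we add is that a single shift, applied
only to leaves but along any edge leading to a root, is enough for the whole theorem.
On the level of graphs, the recurrence resembles the expansion of the chromatic
symmetric function in stars given by Aliste-Prieto, de Mier, Orellana and
Zamora~\cite{amoz}.

\section{Blocks, Products and Nests} \label{S:blocks}

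The three lemmas of this section are known. The first two are standard
\cite{bn,cdl2}, and the third is an easy case of the results of \cite{cdl2} on moving
chords (see \cite[Section 3.2]{me2}). Each has a direct proof of a few lines, which
we include. We will often use the following observation:
\begin{itemize}
\item[$(*)$] If a set $K$ of chords spans a connected graph, and a chord $c\notin K$
crosses none of them, then all of $K$ lies in one side of $c$.
\end{itemize}
Indeed, chords lying in opposite sides of $c$ cannot cross.

\begin{defn}
A word is {\bf closed} if each of its letters occurs in it twice. It is an
{\bf $a$-block} if $a$ occurs in it once and each of its other letters occurs twice.
\end{defn}

\begin{lem} \label{L:block}
(Generalized 4-term relation) Let $x$ be a letter not occurring in $X$. The following
hold when all terms are completed to diagrams by the same word:
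\begin{itemize}
\item[(a)] if $X$ is closed, then $[x,X]\equiv 0$;
\item[(b)] if $X=UaV$ is an $a$-block, then $[x,X]\equiv U[x,a]V$.
\end{itemize}
\end{lem}
{\sc Proof:} If $X=y_1\cdots y_m$, we have the telescoping sum
$$[x,X]=\sum_{j=1}^m y_1\cdots y_{j-1}\,[x,y_j]\,y_{j+1}\cdots y_m.$$
The two terms coming from a repeated letter cancel by (\ref{E:4T}). $\Box$

\begin{lem} \label{L:product}
The class of a diagram $D$ is determined by the classes of the subdiagrams formed by
the components of $\Gamma(D)$.
\end{lem}
{\sc Proof:} Let $P$ and $Q$ be closed words with no common letter. By
Lemma~\ref{L:block}(a), rotating $Q$ does not change the class of $PQ$. Also,
prefixing $P$ to a 4-term relation gives a 4-term relation. Since $PQ$ and $QP$ are
the same diagram, its class depends only on the classes of $P$ and $Q$.

Now write $D$ as a word, and choose the component $K$ whose first and last letters are
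closest together. Suppose a letter of another component $K'$ lies between them. As $K$
is connected, this letter lies between the two ends of some chord of $K$. By $(*)$ so
does all of $K'$, contrary to the choice of $K$. Hence $K$ fills a closed subword. We
split it off and repeat. $\Box$

\begin{defn}
A {\bf nest} on the letter $a$ is a word $a^{(k)}=c_1\cdots c_k\,a\,c_k\cdots c_1$,
where $k\geq 0$ and the $c_j$ are new letters.
\end{defn}

A nest on $a$ is an $a$-block, and each $c_j$ crosses only $a$.

\begin{lem} \label{L:ends}
The class of $a^{(p)}P\,a^{(q)}Q$ depends on $p$ and $q$ only through $p+q$.
\end{lem}
{\sc Proof:} It is enough to move the innermost chord of one nest to the other, that
is, to show $cacPaQ\equiv aPcacQ$ for every diagram $aPaQ$. The 4-term relation
$c[c,a]PaQ+caP[c,a]Q\equiv 0$ reads
$$cacPaQ\;\equiv\;ccaPaQ+caPcaQ-caPacQ.$$
Exchanging $P$ and $Q$ preserves the class of each term on the right. For the first,
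slide $cc$ past $aP$ by Lemma~\ref{L:block}(a) and rotate. For the second, rotate.
For the third, rotate and swap the names $a$ and $c$. Therefore
$cacPaQ\equiv cacQaP$, which is a rotation of $aPcacQ$. $\Box$

\section{Leaves and Loops: Definitions and Results} \label{S:results}

\begin{defn}
For a chord $a$ of a diagram $E$, let $L_a^kE$ be a diagram obtained by replacing the
two letters $a$ by nests $a^{(p)}$ and $a^{(q)}$ with $p+q=k$.
\end{defn}

By Lemma~\ref{L:ends} the class of $L_a^kE$ is well defined. Its graph is $\Gamma(E)$
with $k$ new vertices, each joined only to $a$. Theorem~\ref{T:main} will follow from
three propositions. The first is our recurrence.

\begin{prop} \label{P:shift}
Let $a$ and $b$ be distinct chords of $E$, and suppose that an end of $b$ is next to
an $a$-block. Let $E'$ be the result of moving this end across the block. Then
$$L_b^kE-L_b^kE'\;\equiv\;L_a^kE-L_a^kE'.$$
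\end{prop}

The moving end passes one end of $a$, and both ends or neither end of every other
chord. So if $a$ and $b$ cross in $E$, then $\Gamma(E')$ is $\Gamma(E)$ without the
edge $ab$, {\it whichever block is used}. For example, $E=babrar$ and $k=1$ give
$$ba\,cbc\,rar\;\equiv\;babr\,cac\,r\;+\;ab\,cbc\,rar\;-\;abbr\,cac\,r.$$
This expresses a path with three edges through a star and two forests with two edges.

The other two propositions describe actual diagrams, and involve no relations.

\begin{prop} \label{P:nests}
Let $c_1,\dots,c_k$ be chords of $D$ which cross $b$ and nothing else, and let $E$ be
$D$ with these chords deleted. If $\Gamma(E)-b$ is connected or empty, then $D$ is
obtained from $E$ by replacing the two letters $b$ by nests. In particular,
$D\equiv L_b^kE$.
\end{prop}

\begin{prop} \label{P:loop}
Let $\Gamma(C)$ be a cycle with consecutive vertices $v_0,\dots,v_{n-1}$, indexed
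modulo $n$. Then, after renaming each $v_j$ as $v_{-j}$ if necessary,
$$C=v_1v_0\;v_2v_1\;v_3v_2\;\cdots\;v_0v_{n-1}.$$
In particular, $C$ with its marked chord $v_0$ is determined by $n$, and any two
crossing chords of $C$ have a pair of adjacent ends.
\end{prop}

For $n\geq5$ this is an instance of Bouchet's uniqueness theorem for prime graphs
(see \cite{cl}), but we will simply read the word off.

\section{Proof of the Conjecture for Tree and Loop Diagrams} \label{S:proof}

{\sc Proof of Proposition~\ref{P:shift}:} The identity is symmetric in $E$ and $E'$,
so we may take $E=bXZ$ and $E'=XbZ$, where $X=UaV$ is the block. The word $Z$ contains
one $a$ and one $b$. Let $Z_a$ be $Z$ with $a$ replaced by $a^{(k)}$, and define $Z_b$
likewise. Applying first Lemma~\ref{L:block}(b) and then Lemma~\ref{L:ends}, we get
\begin{align*}
L_b^kE-L_b^kE'&\equiv[b,X]\,Z_b\equiv U[b,a]V\,Z_b\equiv U[b^{(k)},a]V\,Z,\\
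L_a^kE-L_a^kE'&\equiv[b,X]\,Z_a\equiv U[b,a]V\,Z_a\equiv U[b,a^{(k)}]V\,Z.
\end{align*}
Since nests are blocks, Lemma~\ref{L:block}(b) turns both right-hand sides into
$$U\,c_1\cdots c_k\,[b,a]\,c_k\cdots c_1\,V\,Z.\qquad\Box$$

{\sc Proof of Proposition~\ref{P:nests}:} We induct on $k$, the case $k=0$ being
trivial. By $(*)$, each $c_j$ has a side containing no letter of $\Gamma(E)-b$. Take
the shortest of all such sides, and let $c$ be the chord it belongs to. If it
contained an end of another $c_j$, it would contain both ends, and so a shorter side
of the same kind. Hence it consists of the single letter $b$, and $D$ contains $cbc$.
Delete $c$ and apply the inductive hypothesis. Restoring $c$ adds an innermost chord
to one of the two nests. $\Box$

\medskip
{\sc Proof of Proposition~\ref{P:loop}:} Three mutually crossing chords form the word
$xyzxyz$, which settles $n=3$. Let $n\geq4$. The chords other than
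$v_{j-1},v_j,v_{j+1}$ span a path. So by $(*)$ one side of $v_j$, its {\it short}
side, consists of just the two letters $v_{j-1}$ and $v_{j+1}$. After the renaming, if
needed, $C$ contains $v_0v_{-1}v_1v_0$.

Suppose that $C$ contains $v_jv_{j-1}v_{j+1}v_j$. The short side of $v_{j+1}$ does not
contain $v_{j-1}$, so it lies to the right of the displayed $v_{j+1}$. The next two
letters are therefore $v_{j+2}v_{j+1}$. Repeating this step spells out the whole
word. $\Box$

\medskip
{\sc Proof of Theorem~\ref{T:main}:} We name the chords of both diagrams by the
vertices of $\Gamma$, and induct on the number of edges. By Lemma~\ref{L:product} we
may assume that $\Gamma$ is connected. Its {\it core} is its loop if it has one, and
an arbitrarily chosen vertex otherwise. Fix a {\it root} $r$ in the core. A {\it leaf}
is a vertex of degree one outside the core. Every vertex outside the core lies on the
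path from some leaf to the core. For a fixed number of edges, we induct on the sum
$\sigma$ of the distances from all the vertices to $r$.

{\sc Base Case:} Every leaf is adjacent to $r$. Then $\Gamma$ consists of the core and
$k\geq0$ leaves at $r$. By Proposition~\ref{P:nests}, $D_i\equiv L_r^kC_i$ for
$i=1,2$, where $C_i$ is the subdiagram formed by the core. Now $C_1$ and $C_2$ are the
same diagram with the same marked chord $r$: either both are $rr$, or
Proposition~\ref{P:loop} applies with $v_0=r$. Hence $D_1\equiv D_2$.

{\sc Inductive Case:} Among the leaves not adjacent to $r$, choose one farthest from
the core. Let $b$ be its neighbour, and let $a$ be the vertex after $b$ on a shortest
path from $b$ to $r$. Delete all $k\geq1$ leaves adjacent to $b$ from $\Gamma$ and from
$D_i$, obtaining a graph $G$ and diagrams $E_i$. We claim that $G-b$ is connected, and
that in each $E_i$ an end of $b$ is next to an $a$-block.
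\begin{itemize}
\item Suppose that $b$ is outside the core. By our choice, every neighbour of $b$
other than $a$ is a leaf. So $b$ has degree one in $G$. Hence $G-b$ is connected, and
either side of $b$ in $E_i$ is an $a$-block.
\item Suppose that $b$ is in the core. Since $b\neq r$, the core is a loop, and $ab$
is one of its edges. By our choice, every leaf is adjacent to the loop. So $G$ is the
loop with leaves attached at vertices other than $b$, and $G-b$ is connected. Apply
Proposition~\ref{P:nests} at each vertex of the loop in turn; what remains without
that vertex and its leaves is always a path with leaves attached. We find that $E_i$
comes from a diagram of the bare loop by replacing the letters other than $b$ by nests.
By Proposition~\ref{P:loop}, an end of $b$ is next to a nest on $a$.
\end{itemize}
This proves the claim. Propositions~\ref{P:nests} and~\ref{P:shift} now give
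$$D_i\;\equiv\;L_b^kE_i\;\equiv\;L_a^kE_i+L_b^kE_i'-L_a^kE_i'\qquad(i=1,2),$$
where $\Gamma(E_i)=G$ and $\Gamma(E_i')=G-ab$. The graph of each term on the right is
independent of $i$, and has at most one loop. The last two graphs have one edge fewer
than $\Gamma$. The first is $\Gamma$ with $k$ leaves moved from $b$ to $a$; it is
connected, has the same core and the same number of edges, and has $\sigma$ smaller by
$k$. By induction, each term has the same class for $i=1$ as for $i=2$. Therefore
$D_1\equiv D_2$. $\Box$

\section{Remarks and Questions} \label{S:questions}

The same induction writes each diagram covered by Theorem~\ref{T:main} as an integer
combination of products of diagrams from the base case. These are the stars, and the
loops with all their leaves on one chord. We have not revisited the second result of
\cite{me1}, which finds the exact size of the algebra that such diagrams generate.

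Proposition~\ref{P:shift} makes no assumption on the number of loops. That hypothesis
served only to find the nests and blocks and to recognize the core. Mellor~\cite{me1}
asks whether there is a counterexample to the conjecture with two loops, which
suggests:

\begin{quest}
Can leaves be collected in the same way when the core has two loops, and are the
resulting diagrams determined by their graphs modulo the 4-term relation?
\end{quest}

\end{document}
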